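\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R\textup{P}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\s}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bs}{\mathbin{\natural}}
\newcommand{\cs}{\mathbin{\#}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Infinite absolutely exotic families inside compact $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

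\begin{document}
\begin{abstract}
Let $W$ be a compact smooth $4$-manifold with boundary, orientable or not. We prove that $W$ contains infinitely many homeomorphic, pairwise non-diffeomorphic deformation retracts of codimension zero if $W$ is homotopy equivalent to a finite $2$-complex, or has a covering space that embeds in $\R^4$, or has a finite orientable cover with $b_2=0$, or is any connected or boundary sum of such manifolds. No relatively exotic structure on $W$ is assumed, $W$ is not stabilized, and $3$-handles are allowed. The main step is the construction of a single contractible manifold whose boundary sum with $W$ has infinitely many smooth structures, under a condition that involves only the $2$-skeleton of some covering space of $W$.
\end{abstract}
\maketitle

\section{Introduction}
It is conceivable that every compact smooth $4$-manifold has infinitely many smooth structures. For a manifold $W$ with boundary, the question becomes more approachable if one may first shrink $W$ without changing its homotopy type. Akbulut and Ruberman~\cite[Theorem A]{AR} treated the case when $W$ is \emph{relatively} exotic, meaning that some diffeomorphism of $\partial W$ extends over $W$ topologically but not smoothly. They found two submanifolds of $W$, homotopy equivalent to $W$ and with the same boundary, that are \emph{absolutely} distinct: there is no diffeomorphism between them, whatever it does on the boundary.

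With Gompf's infinite order corks~\cite{gompf:corks} as input, their method gives a contractible manifold with infinitely many smooth structures. Yasui~\cite[Theorems 1.3 and 1.5]{yasui}, improving on the finite families of~\cite{AY}, then obtained infinite families without assuming relative exoticness. His results apply to two classes of oriented manifolds: those built without $3$- and $4$-handles, and those that embed in a symplectic manifold with weakly convex boundary. These classes contain no nonorientable manifold, and they miss examples as simple as the punctured $4$-torus. Our main result reaches well outside of them.

\begin{thm}\label{T:general}
Let $W$ be obtained by connected sums and boundary connected sums from finitely many compact connected smooth $4$-manifolds with nonempty boundary, orientable or not, each of which satisfies one of the following conditions.
\begin{enumerate}
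\item It is homotopy equivalent to a finite $2$-complex.
\item It has a covering space all of whose compact codimension-zero submanifolds embed in $\R^4$.
\item It has a finite orientable cover with $b_2=0$.
\end{enumerate}
Then $W$ contains compact smooth $4$-manifolds $V_1,V_2,\ldots$, each included in $W$ by a homotopy equivalence, that are all homeomorphic and are pairwise non-diffeomorphic.
\end{thm}

Closed summands are allowed in the sense that a connected sum with a closed manifold is a boundary sum with the punctured manifold. The second condition holds for $Y\times I$, where $Y$ is any closed $3$-manifold, and for every compact domain in a complete nonpositively curved $4$-manifold. The third holds for all rational homology balls. More examples appear in Section~\ref{S:examples}.

Theorem~\ref{T:general} is deduced from a result in which the exotic behavior is carried by one fixed contractible summand. By a \emph{$2$-handlebody} we mean a compact connected $4$-manifold built from handles of index at most $2$.

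\begin{definition}\label{D:sub}
An oriented $4$-manifold $U$, possibly noncompact, is \emph{subsymplectic} if every $2$-handlebody in $\inte U$ has an orientation-preserving embedding in the interior of some $S\cs D$. Here $S$ is a compact connected symplectic $4$-manifold with nonempty weakly convex boundary, and $D$ is a closed connected oriented $4$-manifold with $b_1(D)=b^+(D)=0$. Both may depend on the $2$-handlebody.
\end{definition}

\begin{thm}\label{T:summand}
There is a compact oriented contractible $4$-manifold $C$ with the following property. Let $W$ be a compact connected smooth $4$-manifold with nonempty boundary that has a subsymplectic covering space. Then $W\bs C$ has infinitely many pairwise non-diffeomorphic smooth structures, each of which embeds smoothly in $W$ by a homotopy equivalence.
\end{thm}

When $W$ is orientable, the sum is formed using the orientation that comes from the cover. Yasui's first class is contained in case (1) of Theorem~\ref{T:general}, and his second is covered by Theorem~\ref{T:summand}, with the trivial covering.

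Like~\cite{yasui}, the proof combines Gompf's cork with invertible cobordisms as in~\cite{AR} and with the handle modifications of Akbulut and Yasui~\cite{AY}. The idea of detecting smooth structures by embedding compact pieces of a covering space in better understood manifolds is due to Davis, Hayden, Huang, Ruberman and Sunukjian~\cite{DHHRS}, and has been developed by Baykur~\cite{baykur} and Sadykov~\cite{sadykov}. Those papers use the minimal genus of surfaces in the cover. We use the divisibility of certain Seiberg--Witten invariants instead. The other points are that $3$-handles can be ignored in this argument, and that the diffeomorphisms of the boundary need only be controlled along a graph.

We have not been able to prove the conclusion of Theorem~\ref{T:general} for every compact $4$-manifold with boundary. The last section treats one more class, including all simply connected manifolds, at the price that the homotopy equivalence is no longer the inclusion. It also describes what is left open.

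\subsection{Conventions}
Manifolds and embeddings are smooth, and covering spaces are connected. An embedding between oriented $4$-manifolds is understood to preserve orientation. On the other hand, when we call two manifolds non-diffeomorphic, we put no condition on orientations or on the boundary.

We use two standard facts about weakly convex boundaries. A boundary sum of symplectic manifolds with weakly convex boundary is another such manifold, by attaching a Weinstein $1$-handle~\cite{eliashberg:stein,weinstein}. Every compact symplectic $4$-manifold with weakly convex boundary embeds in a closed symplectic $4$-manifold~\cite{eliashberg:cap,etnyre}.

\section{Constructing an exotic summand}\label{S:construct}
Here is the plan for Theorem~\ref{T:summand}. We will have a sequence of contractible manifolds $C_k$ with a common hyperbolic boundary, and a sequence of simply connected manifolds $Q_k$ made by knot surgery. There is a fixed collection of $1$- and $2$-handles which, when attached to $C_k$, produces a manifold containing $Q_k$. These handles are attached near a graph, and the diffeomorphisms of $\partial(W\bs C_k)$ can move that graph to only finitely many positions. So if infinitely many of the $W\bs C_k$ were diffeomorphic, then some $Q_k$ would embed in the manifold built in the same way from $W\bs C_l$, with $l\ne k$. We rule this out by lifting $Q_k$ to the subsymplectic cover.

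\subsection{Avoiding the $3$-handles}
Call a compact $4$-manifold \emph{slim} if it is a $2$-handlebody, or if it is simply connected with nonempty connected boundary.

\begin{lemma}\label{L:avoid}
Let $A'$ be obtained from a compact connected $4$-manifold $A$ by attaching $3$-handles. If a slim manifold $B$ embeds in $A'$, then it embeds in $A$.
\end{lemma}
\begin{proof}
Push $B$ into $\inte A'$. The cocores of the $3$-handles are disjoint properly embedded arcs, and the complement of a thin neighborhood of them is diffeomorphic to $A$. It therefore suffices to separate $B$ from these arcs by an ambient isotopy. If $B$ is a $2$-handlebody, this is done by shrinking $B$ toward a $2$-dimensional spine in general position.

In the other case, $A'-\inte B$ is connected because $\partial B$ is. Its fundamental group surjects onto $\pi_1(A')$ by van Kampen's theorem. Hence each arc is homotopic, relative to its endpoints, into the complement of $B$. For arcs in a $4$-manifold, the homotopy can be replaced by an ambient isotopy.
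\end{proof}

Recall that if $A_1$ and $A_2$ have nonempty boundary, then $A_1\cs A_2$ is obtained from $A_1\bs A_2$ by attaching a $3$-handle along the summing sphere in the boundary. In particular, $A_1\bs A_2$ embeds in $A_1\cs A_2$. Lemma~\ref{L:avoid} lets us go in the opposite direction for slim submanifolds.

\begin{lemma}\label{L:sum}
Let $U_1,\ldots,U_n$ be connected subsymplectic manifolds, none of them closed, with $n\ge1$. Let $A_1,\ldots,A_m$ be compact connected oriented $4$-manifolds with nonempty connected boundary. If a slim manifold $B$ embeds in
$$
U_1\cs\cdots\cs U_n\cs A_1\cs\cdots\cs A_m,
$$
then it embeds in $(S\bs A_1\bs\cdots\bs A_m)\cs D$ for some $S$ and $D$ as in Definition~\ref{D:sub}. In particular, $U_1\cs\cdots\cs U_n$ is subsymplectic.
\end{lemma}
\begin{proof}
By compactness we may replace each $U_i$ by a compact connected submanifold of its interior with nonempty boundary. That submanifold is a $2$-handlebody $H_i$ with $3$-handles attached. The whole connected sum is then obtained from
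$$
H_1\bs\cdots\bs H_n\bs A_1\bs\cdots\bs A_m
$$
by attaching $3$-handles, so $B$ embeds in this boundary sum by Lemma~\ref{L:avoid}.

Embed $H_i$ in $S_i\cs D_i$. Since $H_i$ has a $2$-dimensional spine, its complement is connected, and we can join $\partial H_i$ to $\partial S_i$ by as many disjoint arcs in that complement as we need. Thickening the arcs embeds the boundary sum in $(S\bs A_1\bs\cdots\bs A_m)\cs D$, where $S=S_1\bs\cdots\bs S_n$ and $D=D_1\cs\cdots\cs D_n$. The last statement is the case $m=0$.
\end{proof}

\subsection{Some knotted nuclei}\label{S:nuclei}
Let $Z$ be obtained from $T^2\times D^2$ by attaching four $2$-handles. Three of them are attached along circles in distinct tori $T^2\times\{\theta\}$, with framing $-1$ relative to those tori. Two of these circles are parallel to the first factor of $T^2$, and one is parallel to the second. The fourth handle is attached along $\{pt\}\times\partial D^2$ with framing $-2$. Leaving out one of the first two handles gives a submanifold $Q\subset Z$, which is Gompf's nucleus of the $K3$ surface~\cite{gompf:nuclei}. It has $b^+=1$, and its boundary is the Brieskorn sphere $\Sigma(2,3,11)$, up to orientation.

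\begin{lemma}\label{L:weinstein}
The manifold $Z$ is symplectic with convex boundary.
\end{lemma}
\begin{proof}
View $T^2\times D^2$ as the disk cotangent bundle of the flat torus. The first three attaching circles are isotopic to conormal lifts of closed geodesics. These are Legendrian, and their contact framing is the one given by the tori $T^2\times\{\theta\}$. The fourth circle is the Legendrian boundary of a cotangent fiber. A Weinstein handle attached along it completes that fiber to a Lagrangian sphere, which has square $-2$. So all four handles are Weinstein handles.
\end{proof}

For $k\geq1$, let $K_k$ be the twist knot with Alexander polynomial
$$
\Delta_k(t)=-kt+(2k+1)-kt^{-1}.
$$
Write $Q_k\subset Z_k$ for the result of Fintushel--Stern knot surgery~\cite{FS} with $K_k$ on the torus $T=T^2\times\{0\}$. The complement of $T$ in $Q$ is simply connected, and so $Q_k$ is simply connected, with the same boundary and intersection form as $Q$. In particular, $Q_k$ is slim. Gompf showed that all of these knot surgeries are twists along a single cork.

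\begin{theorem}[Gompf]\label{T:gompf}
There are a compact contractible manifold $G\subset\inte Z$ and a diffeomorphism $f$ of $\partial G$ such that removing $G$ from $Z$ and regluing it by $f^k$ gives $Z_k$. The manifold $G$ embeds in $S^4$.
\end{theorem}

This is what is shown in the proof of~\cite[Theorem 1.2]{gompf:corks}, which takes place in the union of a fiber neighborhood and our first three handles; see also~\cite{gompf:diagrams}. The embedding in $S^4$ is given in the closing remarks of~\cite{gompf:corks}.

We need to see the integer $k$ in any closed manifold that contains $Q_k$. Let $M$ be a closed connected oriented $4$-manifold with $b^+(M)\ge 2$. A \emph{basic class} is a class $c_1(\s)\in H^2(M;\R)$ for which the Seiberg--Witten invariant $\SW_M(\s)\in\Z$ is nonzero. Call a spin$^c$ structure $\s$ \emph{extremal} if $\SW_M(\s)\neq0$ and $c_1(\s)$ is a vertex of the convex hull of the basic classes. The next lemma is a form of the knot surgery formula, in the spirit of Sunukjian's divisibility argument~\cite{sunukjian}. We include a proof because we need it with no restriction on $\pi_1(M)$.

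\begin{lemma}\label{L:extremal}
Let $M=Q\cup R$ be closed and connected with $b^+(M)\ge3$, and let $M_k=Q_k\cup R$.
\begin{enumerate}
\item The invariant of every extremal spin$^c$ structure on $M_k$ is divisible by $k$.
\item If $M$ has an extremal spin$^c$ structure with invariant $\pm n$, then $M_k$ has one with invariant $\pm kn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Q_0=Q$ and $M_0=M$. As $\partial Q$ is a homology sphere, a spin$^c$ structure on $M_k$ is the same as a pair $(\sigma,\fr)$ of spin$^c$ structures on $Q_k$ and $R$.

We use the gluing formula of monopole Floer homology~\cite[Sections 3.5, 3.6 and 27]{KM}. Since $b^+(Q_k)>0$, the relative invariant $x(Q_k,\sigma)$ lies in the reduced Floer homology of $\partial Q$. That group is isomorphic to $\Z$, by the calculation for surgeries on the trefoil in~\cite{OS} together with~\cite{KLT}. In particular, the degree $-2$ endomorphism of the Floer homology vanishes on it, so that only zero-dimensional moduli spaces contribute. Since $b^+(R)\ge2$, the pair $(R,\fr)$ determines a homomorphism $\psi_{\fr}\colon\Z\to\Z$ such that, for all $k\ge0$,
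$$
\SW_{M_k}(\sigma,\fr)=\pm\,\psi_{\fr}\bigl(x(Q_k,\sigma)\bigr).
$$

Let $\tau\neq0$ be the Poincar\'e dual of the class of $T$, and let $\sigma_j$ be the spin$^c$ structure on $Q_k$ with $c_1=2j\tau$. Apply the formula first with $M$ equal to the $K3$ surface and $\fr$ the spin structure. The invariant of the $K3$ surface is $\pm1$, so $x=x(Q_0,\sigma_0)$ is a generator and this $\psi_{\fr}$ is an isomorphism. By~\cite{FS}, the invariants of the knot-surgered $K3$ surface are the coefficients of $\Delta_k$. Hence
$$
x(Q_k,\sigma_{\pm1})=\pm kx,\qquad x(Q_k,\sigma_0)=\pm(2k+1)x,
$$
and $x(Q_k,\sigma)=0$ for all other $\sigma$.

Return to a general $R$. Set $n_{\fr}=\psi_{\fr}(x)$, and let $\mathcal B\subset H^2(R;\R)$ consist of the classes $c_1(\fr)$ with $n_{\fr}\ne0$. The basic classes of $M$ form the set $\{0\}\times\mathcal B$, and for $k\ge1$ those of $M_k$ form the set $\{-2\tau,0,2\tau\}\times\mathcal B$. So the extremal structures on $M$ and $M_k$ are the pairs $(\sigma_0,\fr)$ and $(\sigma_{\pm1},\fr)$ respectively, where $n_{\fr}\ne0$ and $c_1(\fr)$ is a vertex of the convex hull of $\mathcal B$. Their invariants are $\pm n_{\fr}$ and $\pm kn_{\fr}$. Both statements follow.
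\end{proof}

\begin{lemma}\label{L:taubes}
Let $M$ be a closed connected symplectic $4$-manifold with $b^+(M)\ge2$, and let $D$ be as in Definition~\ref{D:sub}. Then $M\cs D$ has an extremal spin$^c$ structure with invariant $\pm1$.
\end{lemma}
\begin{proof}
By Taubes~\cite{taubes1,taubes2}, the canonical spin$^c$ structure $\s_\omega$ has a zero-dimensional moduli space and invariant $\pm1$. It is the only minimizer of $c_1(\s)\cdot[\omega]$ among the spin$^c$ structures with nonzero invariant.

By Donaldson~\cite{donaldson}, the intersection form of $D$ has a basis $e_1,\ldots,e_b$ in which it is minus the identity. Adding a spin$^c$ structure $\ft$ on $D$ changes the dimension of the moduli space by $(c_1(\ft)^2+b)/4$. This number is at most $0$, with equality exactly when $c_1(\ft)=\sum\pm e_i$ in real cohomology. The generalized blow-up formula (\cite[Theorem 14.1.1]{froyshov}, see also~\cite{KMT}) says that $\SW_{M\cs D}(\s\cs\ft)=\pm\SW_M(\s)$ whenever the dimension for $\s\cs\ft$ is nonnegative.

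It follows that the basic classes of $M\cs D$ with least pairing with $[\omega]$ are the classes $c_1(\s_\omega)+\sum\pm e_i$. They are the vertices of a cube, which is a face of the convex hull, and the corresponding invariants are $\pm1$.
\end{proof}

These lemmas combine to give the obstruction that we want.

\begin{proposition}\label{P:obstruct}
Let $A$ be a compact connected oriented $4$-manifold with nonempty boundary, and suppose that some covering space of $A$, with the lifted orientation, is subsymplectic. If $k$ and $l$ are distinct primes, then $Q_k$ does not embed in $A\cs Z_l$.
\end{proposition}
\begin{proof}
Let $U$ be the given cover. Summing a copy of $Z_l$ onto $U$ at each preimage of the summing ball gives a cover of $A\cs Z_l$. An embedding of $Q_k$ would lift to this cover, because $Q_k$ is simply connected. The lift meets only finitely many copies of $Z_l$. So $Q_k$ embeds in the connected sum of $U$ with $m$ copies of $Z_l$, and we are free to take $m\ge3$. By Lemma~\ref{L:sum}, it embeds in
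$$
(S\bs Z_l\bs\cdots\bs Z_l)\cs D.
$$

By Lemma~\ref{L:weinstein}, the boundary sum of $S$ with $m$ copies of $Z$ has weakly convex boundary, so it lies in a closed symplectic manifold $M$. This contains $m$ disjoint nuclei, and hence $b^+(M)\ge3$. Let $M'$ be the result of knot surgery with $K_l$ in each of these nuclei in $M\cs D$. Then $M'$ contains the displayed manifold, and with it a copy of $Q_k$.

By Lemma~\ref{L:taubes} and $m$ applications of Lemma~\ref{L:extremal}(2), there is an extremal spin$^c$ structure on $M'$ with invariant $\pm l^m$. Now apply Lemma~\ref{L:extremal}(1), with $R$ the complement of $Q_k$ in $M'$. It says that $k$ divides $l^m$, which is false.
\end{proof}

\subsection{Controlling the boundary along a graph}
The boundary of $W\bs C$ is a connected sum, and usually has infinite mapping class group. The reason that this does no harm is the following. We write $N^\circ$ for the complement of an open ball in a $3$-manifold $N$.

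\begin{lemma}\label{L:orbit}
Let $N$ be a closed orientable hyperbolic $3$-manifold, and let $\Gamma\subset\inte N^\circ$ be a regular neighborhood of a graph. Suppose that $N^\circ$ is contained in a closed orientable $3$-manifold $Y$, possibly disconnected, and let $\iota\colon\Gamma\to Y$ be the inclusion. Then the embeddings $\phi\circ\iota$, for $\phi\in\diff(Y)$, lie in finitely many isotopy classes.
\end{lemma}
\begin{proof}
After passing to a subgroup of finite index, we may assume that $Y$ is connected and that $\phi$ preserves orientation. Present $Y$ as a multiply punctured $3$-sphere, to which are attached punctured irreducible summands $Y_1^\circ=N^\circ,Y_2^\circ,\ldots$ and handles $S^2\times I$. Let $\mathcal E$ be the set of isotopy classes of embeddings $\Gamma\to Y$ that can be represented in some $\inte Y_i^\circ$ by an embedding which is isotopic in $Y_i$ to the restriction of a diffeomorphism $N\to Y_i$.

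Two embeddings of $\Gamma$ in $\inte Y_i^\circ$ that are isotopic in $Y_i$ are isotopic in $Y_i^\circ$. Indeed, the track of the graph is $2$-dimensional, so it can be made to miss the center of the deleted ball, and then the ball itself. Since $\pi_0(\diff(N))$ is finite~\cite{GMT}, the set $\mathcal E$ is finite.

It remains to check that $\phi$ preserves $\mathcal E$. The orientation-preserving mapping class group of $Y$ is generated by four kinds of diffeomorphisms: those that preserve each summand, interchanges of diffeomorphic summands, spins of the handles, and slides~\cite{mccullough}. The first three kinds carry each $Y_i^\circ$ onto some $Y_j^\circ$, and so preserve $\mathcal E$. A slide is the identity outside a thin neighborhood of the union of one of the summing spheres and an arc. By general position, any embedding of $\Gamma$ in $\inte Y_i^\circ$ can be isotoped off that neighborhood. So a slide fixes each element of $\mathcal E$.
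\end{proof}

\section{From $2$-complexes to Stein domains}\label{S:stein}
A manifold satisfying condition (1) of Theorem~\ref{T:general} need not have a subsymplectic cover, so it has to be shrunk first. We do this in two steps. The first is a handle-sliding argument of a familiar kind; compare Quinn's dual decompositions~\cite{quinn}.

\begin{lemma}\label{L:spine}
Let $W$ be a compact connected $4$-manifold with nonempty boundary. Let $g\colon L\to W$ be a map from a finite connected $2$-complex that is surjective on fundamental groups. Then there are a $2$-handlebody $H\subset\inte W$ and a homotopy equivalence $L\to H$ that is homotopic to $g$ as a map into $W$.
\end{lemma}
\begin{proof}
We may assume that $L$ has a single vertex, with edges $y_1,\ldots,y_r$. Give $W$ a handle decomposition with a single $0$-handle and with $1$-handles $x_1,\ldots,x_n$. In $\pi_1(W)$, write $g(y_j)=w_j$ and $x_i=g(v_i)$, where $w_j$ is a word in the $x$'s and $v_i$ is a word in the $y$'s. Introduce $r$ cancelling pairs of $1$- and $2$-handles, whose $1$-handles $z_j$ are trivial in $\pi_1(W)$. Let $W_1$ be the union of the $0$-handle and all of the $1$-handles. Then $\pi_1(W_1)$ is free on the elements $x_i$ and $z_jw_j$.

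Enlarge $L$ to $L'$ by adding edges $x_i'$ and $2$-cells along $x_i'v_i^{-1}$. The complex $L'$ collapses to $L$. The composite of the collapse with $g$ is homotopic to a map $g'$ that sends $x_i'$ to $x_i$ and $y_j$ to $z_jw_j$. Thus $g'$ restricts to a homotopy equivalence from the $1$-skeleton of $L'$ to $W_1$.

Each $2$-cell $e$ of $L'$ now defines a class $\alpha_e\in\pi_2(W,W_1)$. Any such class is a product of translates, by elements of $\pi_1(W_1)$, of the cores of the $2$-handles and their inverses. For each $e$, introduce a cancelling pair of $2$- and $3$-handles. The core of the new $2$-handle $h_e$ is trivial in $\pi_2(W,W_1)$. As $\pi_1(\partial W_1)\cong\pi_1(W_1)$, we can slide $h_e$ over the old $2$-handles, along suitable bands, until its core represents $\alpha_e$.

Let $H$ be the union of $W_1$ and the handles $h_e$, pushed into the interior. The equivalence of $1$-skeleta extends to a homotopy equivalence $L'\to H$ taking $e$ to the class of the core of $h_e$. Because $\pi_2(W_1)=0$, two maps of $e$ that agree on $\partial e$ and define the same class in $\pi_2(W,W_1)$ are homotopic relative to $\partial e$. So this equivalence is homotopic to $g'$.
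\end{proof}

The second step uses the $W^+(p)$-modification of Akbulut and Yasui~\cite[Section 4]{AY}, which we will call a \emph{$p$-modification}. It changes a handle diagram inside an oriented $3$-ball that meets the attaching link in one unknotted arc of a component $K$. A $1$-handle and a $2$-handle $\gamma$ are added, forming the diagram of the Mazur cork. In particular, $\gamma$ runs algebraically once over the new $1$-handle and does not run over any other. The circle $K$ is rerouted over the new $1$-handle, and keeps its framing. We need two properties, from~\cite[Propositions 4.5 and 4.7]{AY}.
\begin{enumerate}
\item[(a)] The modification is undone by attaching a $2$-handle and a $3$-handle in the modified part of the diagram.
\item[(b)] If the original diagram is Legendrian, then the new one can be made Legendrian so that $tb(K)$ increases by $p$, the number $tb(\gamma)$ exceeds the framing of $\gamma$, and the other components are unchanged.
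\end{enumerate}
The operation depends on the orientation of the ball. To deal with nonorientable manifolds, we perform it together with its mirror image. From now on, $\widehat A$ denotes the orientation double cover of a nonorientable manifold $A$, and $\widehat A=A$ if $A$ is orientable.

\begin{lemma}\label{L:both}
Every $2$-handlebody $H$, orientable or not, contains a $2$-handlebody $H'$ such that the inclusion is a homotopy equivalence and $\widehat{H'}$, with either orientation, embeds in a Stein domain.
\end{lemma}
\begin{proof}
On the attaching circle of each $2$-handle $h$ of $H$, pick two small disjoint balls. Orient them oppositely with respect to an orientation of the attaching solid torus. Define $H'$ by performing a $p$-modification in each of the two balls, where $p$ is to be chosen.

Think of $h$ as a collar on its attaching region, with a $2$-handle attached. By (a), the two modifications replace $h$ by a submanifold $h'\subset h$ that contains the attaching region. The manifold $h'$ is built from a thickened solid torus with two $1$-handles and three $2$-handles. The two circles $\gamma$ kill the new generators of the fundamental group, and then $K$ kills the core of the solid torus. So $h'$ has a simply connected $2$-dimensional spine of Euler characteristic $1$, and is contractible. Therefore $H'\subset H$ is a homotopy equivalence.

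Fix an orientation of $\widehat H$, and a Legendrian diagram for its lifted handle decomposition. On each $2$-handle of $\widehat H$, exactly one of the two lifted balls is positively oriented. Undo the modification in the other ball, using (a). This embeds $\widehat{H'}$ in the manifold obtained from $\widehat H$ by one $p$-modification on every $2$-handle. By (b), if $p$ is large then every framing in that manifold is less than the corresponding Thurston--Bennequin number. So it is a Stein domain~\cite{eliashberg:stein,gompf:stein}. Choose $p$ large enough for both orientations.
\end{proof}

\section{Proof of Theorems~\ref{T:general} and~\ref{T:summand}}
We begin with Theorem~\ref{T:summand}, and then obtain Theorem~\ref{T:general} from it.

\begin{proof}[Proof of Theorem~\ref{T:summand}]
Let $(G,f)$ be the cork from Theorem~\ref{T:gompf}. By a theorem of Ruberman~\cite[Theorem 2.6]{ruberman}, as amplified in~\cite[Section 5]{AR}, there is a homology cobordism $X$ from $\partial G$ to a hyperbolic manifold $N$ with two properties. The group $\pi_1(X)$ is normally generated by $\pi_1(\partial G)$, and there is a cobordism $X'$ with $X\cup_NX'\cong\partial G\times I$ relative to the boundary. As in~\cite{AR}, put
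$$
C_k=G\cup_{f^k}X.
$$
These manifolds are contractible with boundary $N$, so by Freedman~\cite{freedman} they are all homeomorphic relative to $N$. We take $C$ to be their common homeomorphism type. Since $C_k\cup_NX'\cong G$, each $C_k$ embeds in the $4$-ball, with either orientation.

Let $E=X'\cup(Z-\inte G)$. This is a cobordism from $N$ to $\partial Z$ that does not depend on $k$, and $C_k\cup_NE=Z_k$. Build $E$ from $N\times I$ with handles of index $1$, $2$ and $3$. The handles of index $1$ and $2$ meet $N$ inside a regular neighborhood $\Gamma$ of a graph. Let $E_2$ be the union of these handles with $\Gamma\times I$, and set
$$
Z_k'=C_k\cup_\Gamma E_2.
$$
Then $Z_k$ is obtained from $Z_k'$ by attaching $3$-handles. Since $Q_k\subset Z_k$ is slim, Lemma~\ref{L:avoid} shows that $Q_k$ embeds in $Z_k'$.

Now let $W$ be as in the statement. Form $W_k=W\bs C_k$, using a ball in $N-\Gamma$ and the same gluing for all $k$. The $W_k$ are homeomorphic and have a common boundary. Join the boundary of a copy of $C_k\subset \inte B^4$ to $\partial B^4$ by a thickened arc. This gives an embedding $W_k\subset W\bs B^4\cong W$, which is a homotopy equivalence. It remains to prove the following.

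\smallskip
\noindent\textbf{Claim:} As $k$ runs over the primes, each diffeomorphism type occurs only finitely often among the $W_k$.

\smallskip
\noindent\textbf{Proof of claim:} The subsymplectic cover of $W$ is oriented, so it covers $\widehat W$. Orient $\widehat W$ so that this covering preserves orientation. Then
$$
\widehat W_k=\widehat W\bs C_k\qquad\text{or}\qquad\widehat W_k=\widehat W\bs C_k\bs(-C_k),
$$
according to whether or not $W$ is orientable. In both cases the boundary $Y$ of $\widehat W_k$ is orientable and independent of $k$. Let $\iota\colon\Gamma\to Y$ be the inclusion into the boundary of the positively oriented summand $C_k$.

Suppose that infinitely many of the $W_k$ are diffeomorphic to a fixed one of them. Choose such diffeomorphisms, lift them to the manifolds $\widehat W_k$, and restrict the lifts to $Y$. By Lemma~\ref{L:orbit}, two of the restrictions carry $\iota$ to isotopic embeddings. Composing one lift with the inverse of the other, we get distinct primes $k$ and $l$ and a diffeomorphism
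$$
\Phi\colon\widehat W_k\to\widehat W_l
$$
such that $\Phi\circ\iota$ is isotopic to $\iota$. After an isotopy in a collar of the boundary, $\Phi\circ\iota=\iota$. In particular, $\Phi$ preserves orientation, and it extends by the identity over $E_2$. We obtain embeddings
$$
Q_k\subset Z_k'\subset\widehat W_k\cup_\iota E_2\;\cong\;\widehat W_l\cup_\iota E_2.
$$
The last manifold is $\widehat W\bs Z_l'$ or $\widehat W\bs Z_l'\bs(-C_l)$. Since $Z_l'\subset Z_l$ and $-C_l$ embeds in a ball, it embeds in $\widehat W\cs Z_l$. This contradicts Proposition~\ref{P:obstruct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Let $A_1,\ldots,A_n$ be the summands of $W$. We first find a compact submanifold $A_i'\subset A_i$, included by a homotopy equivalence, with a cover $U_i$ that is subsymplectic for both of its orientations.

In case (1), apply Lemma~\ref{L:spine} to a homotopy equivalence $L\to A_i$, and then apply Lemma~\ref{L:both} to the resulting $2$-handlebody. Take $A_i'=H'$ and $U_i=\widehat{H'}$.

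In case (2), take $A_i'=A_i$. The given cover is orientable, and is subsymplectic for either orientation, with $S=B^4$ and $D=S^4$.

In case (3), again take $A_i'=A_i$, and let $U_i$ be the given finite cover. By duality, $H_2(U_i,\partial U_i;\Q)=0$, so the double of $U_i$ has $b_2=0$. Choose disjoint circles in the double that represent a basis for its first rational homology. Surgery on them gives a closed manifold $D$ with $b_1=0$ and Euler characteristic $2$, and hence with $b_2=0$. Any $2$-handlebody in $U_i$ can be isotoped off the circles and off a ball, so it embeds in $B^4\cs D$. The same holds with orientations reversed.

Next we assemble the $A_i'$ into a submanifold $W'\subset W$. Perform the interior connected sums at balls in $\inte A_i'$. Removing those balls leaves the inclusion $A_i'\subset A_i$ a homotopy equivalence, since it changes neither the fundamental groups nor the relative homology with local coefficients. For the boundary sums in case (1), join $\partial A_i'$ to the summing balls in $\partial A_i$ by disjoint thickened arcs. This is possible because the complement of a $2$-handlebody is connected. Gluing up, we obtain a sum $W'$ of the $A_i'$ whose inclusion in $W$ is a homotopy equivalence.

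The manifold $W'$ embeds in $A_1'\cs\cdots\cs A_n'$. The latter has a cover $U$ that is a connected sum, along a tree, of copies of the $U_i$. To build it, start with $U_1$, and repeatedly attach a new copy of the appropriate $U_j$ at each unused preimage of a summing ball. The manifold $U$ is orientable, and every compact subset of it embeds in a finite connected sum of copies of the $\pm U_i$. So $U$ is subsymplectic by Lemma~\ref{L:sum}. A component of the preimage of $W'$ in $U$ is then a subsymplectic cover of $W'$. Theorem~\ref{T:summand}, applied to $W'$, gives the required manifolds inside $W'\subset W$.
\end{proof}

\section{Examples}\label{S:examples}
We list some manifolds to which the theorems apply. In all but the first and last examples no preliminary shrinking is needed, so that $W\bs C$ itself has infinitely many smooth structures.

\begin{example}
Let $L$ be a finite connected $2$-complex and let $w\colon\pi_1(L)\to\Z/2$ be a homomorphism. Thicken the $1$-skeleton of $L$ with orientation character $w$. The attaching circles of the $2$-cells then preserve orientation, so we can attach $2$-handles along them. By Theorem~\ref{T:general}, there is a compact $4$-manifold with the homotopy type of $L$ and orientation character $w$ that has infinitely many smooth structures. For instance, the exotic homotopy circles of~\cite{AR} have nonorientable counterparts, and these come in infinite families.
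\end{example}

\begin{example}
Let $W$ be a compact connected domain, with nonempty boundary, in a complete $4$-manifold of nonpositive sectional curvature. By the Cartan--Hadamard theorem, a cover of $W$ lies in $\R^4$. This applies to any punctured closed flat or hyperbolic manifold.

The punctured $4$-torus lies in neither of the classes considered in~\cite{yasui}. It requires $3$-handles, since $H_3\ne0$. Suppose that it embedded, with either orientation, in a symplectic manifold $S$ with weakly convex boundary. Capping off $S\bs Z$ would give a closed symplectic manifold that is a connected sum of two manifolds with $b^+>0$. Such a sum has vanishing Seiberg--Witten invariants, contradicting~\cite{taubes1}.
\end{example}

\begin{example}
Let $Y$ be any closed connected $3$-manifold. By geometrization, its universal cover $\widetilde Y$ is a connected sum, along a tree, of copies of $S^3$, $\R^3$ and $S^2\times\R$. So the compact submanifolds of $\widetilde Y$ embed in $S^3$; compare~\cite{boden-nagel}. Those of $\widetilde Y\times\R$ therefore embed in $S^3\times\R\subset\R^4$. Hence condition (2) holds for $Y\times I$, and for every punctured $Y$-bundle over the circle.
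\end{example}

\begin{example}
Condition (3) holds for every rational homology ball, and for every rational homology cobordism between rational homology spheres, whatever its fundamental group and handle structure. It also holds for every punctured homotopy $\RP^4$.
\end{example}

\begin{example}
A punctured closed simply connected manifold is homotopy equivalent to a wedge of $2$-spheres. So Theorem~\ref{T:general} applies to the complement of a ball in any connected sum of closed simply connected manifolds, closed nonpositively curved manifolds, $3$-manifold bundles over the circle, rational homology spheres and homotopy $\RP^4$'s. One such sum is $T^4\cs K3\cs\RP^4$.
\end{example}

\section{Homotopy equivalences that are not inclusions}\label{S:free}
The statement of~\cite[Theorem A]{AR} asks that the submanifolds be homotopy equivalent to $W$, but not that the inclusion be an equivalence. In that form, the conclusion holds for another class of manifolds. It contains all simply connected manifolds, with any number of boundary components, and all punctured closed manifolds with free fundamental group.

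\begin{theorem}\label{T:free}
Let $W$ be a compact connected smooth $4$-manifold with nonempty boundary. Suppose that $\pi_1(W)$ is free, and that the fundamental group of each boundary component maps trivially to it. Then $W$ contains infinitely many homeomorphic, pairwise non-diffeomorphic compact $4$-manifolds that are homotopy equivalent to $W$. Their inclusions induce isomorphisms on $\pi_1$ and $\pi_2$.
\end{theorem}
\begin{proof}
We first check that $W$ is homotopy equivalent to a wedge of spheres. Put $\Lambda=\Z[\pi_1(W)]$, and let $F_3\to F_2\to F_1\to F_0$ be the chain complex of the universal cover $\widetilde W$ for a handle decomposition without $4$-handles. The trivial module $\Z$ has projective dimension at most $1$ over $\Lambda$. Since $H_1(\widetilde W)=0$, it follows that the module of $2$-cycles is a direct summand of $F_2$.

Suppose that $W$ has $r$ boundary components. By duality, the cokernel $H^3(W;\Lambda)$ of $F_2^*\to F_3^*$ is isomorphic to $H_1(\widetilde W,\partial\widetilde W)$, up to twisting by the orientation character. The hypothesis on the boundary identifies this module with the kernel of the augmentation $\Lambda^r\to\Z$, which is projective. Hence the kernel and image of $F_3\to F_2$ are direct summands. So $H_2(\widetilde W)$ and $H_3(\widetilde W)$ are finitely generated projective modules, and by Bass~\cite{bass} they are free. The Hurewicz map is onto in both degrees. Representing bases by maps of spheres gives a homotopy equivalence
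$$
L\vee S^3\vee\cdots\vee S^3\longrightarrow W,
$$
where $L$ is a wedge of circles and $2$-spheres.

Apply Lemma~\ref{L:spine} to the restriction $L\to W$, and then Lemma~\ref{L:both}. This gives a submanifold $H'\subset W$ homotopy equivalent to $L$, whose inclusion is an isomorphism on $\pi_1$ and $\pi_2$. Remove one open ball from $\inte H'$ for each $S^3$ in the wedge. The result is homotopy equivalent to $W$, and it has a subsymplectic cover because $H'$ does. Now apply Theorem~\ref{T:summand} to it.
\end{proof}

Whether the conclusion of Theorem~\ref{T:general} holds for every compact $4$-manifold with boundary remains open. The difficulty lies in spherical classes of positive and negative square that persist in every cover. To make a cover subsymplectic, one has to raise the genus of some of these classes, and Lemma~\ref{L:both} does this by modifying $2$-handles. But the modification destroys the attaching sphere of any $3$-handle that runs over the $2$-handle in question. A simple case that we cannot decide is the punctured $S^2\times\RP^2$.

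\begin{thebibliography}{99}

\bibitem{AR}
S.~Akbulut and D.~Ruberman, \emph{Absolutely exotic compact $4$-manifolds}, Comment. Math. Helv. \textbf{91} (2016), 1--19; arXiv:1410.1461.

\bibitem{AY}
S.~Akbulut and K.~Yasui, \emph{Cork twisting exotic Stein $4$-manifolds}, J. Differential Geom. \textbf{93} (2013), 1--36.

\bibitem{bass}
H.~Bass, \emph{Projective modules over free groups are free}, J. Algebra \textbf{1} (1964), 367--373.

\bibitem{baykur}
R.~\.I. Baykur, \emph{Exotic smooth structures on nonorientable $4$-manifolds}, arXiv:2611.21967.

\bibitem{boden-nagel}
H.~U. Boden and M.~Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5451--5461.

\bibitem{DHHRS}
M.~Davis, K.~Hayden, J.~Huang, D.~Ruberman and N.~Sunukjian, \emph{Exotic aspherical $4$-manifolds}, Ann. of Math. (2) \textbf{204} (2026), 777--794.

\bibitem{donaldson}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

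\bibitem{eliashberg:stein}
Y.~Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem{eliashberg:cap}
Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem{etnyre}
J.~B. Etnyre, \emph{On symplectic fillings}, Algebr. Geom. Topol. \textbf{4} (2004), 73--80.

\bibitem{FS}
R.~Fintushel and R.~J. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem{freedman}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{froyshov}
K.~A. Fr{\o}yshov, \emph{Compactness and gluing theory for monopoles}, Geom. Topol. Monogr. \textbf{15}, 2008.

\bibitem{GMT}
D.~Gabai, G.~R. Meyerhoff and N.~Thurston, \emph{Homotopy hyperbolic $3$-manifolds are hyperbolic}, Ann. of Math. (2) \textbf{157} (2003), 335--431.

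\bibitem{gompf:nuclei}
R.~E. Gompf, \emph{Nuclei of elliptic surfaces}, Topology \textbf{30} (1991), 479--511.

\bibitem{gompf:stein}
R.~E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. (2) \textbf{148} (1998), 619--693.

\bibitem{gompf:corks}
R.~E. Gompf, \emph{Infinite order corks}, Geom. Topol. \textbf{21} (2017), 2475--2484.

\bibitem{gompf:diagrams}
R.~E. Gompf, \emph{Infinite order corks via handle diagrams}, Algebr. Geom. Topol. \textbf{17} (2017), 2863--2891.

\bibitem{KMT}
D.~Kotschick, J.~W. Morgan and C.~H. Taubes, \emph{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 119--124.

\bibitem{KM}
P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{KLT}
\c{C}.~Kutluhan, Y.-J. Lee and C.~H. Taubes, \emph{$\mathrm{HF}=\mathrm{HM}$, I: Heegaard Floer homology and Seiberg--Witten Floer homology}, Geom. Topol. \textbf{24} (2020), 2829--2854.

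\bibitem{mccullough}
D.~McCullough, \emph{Mappings of reducible $3$-manifolds}, Geometric and algebraic topology, Banach Center Publ. \textbf{18}, PWN, Warsaw, 1986, 61--76.

\bibitem{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{quinn}
F.~Quinn, \emph{Dual decompositions of $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1373--1392.

\bibitem{ruberman}
D.~Ruberman, \emph{Seifert surfaces of knots in $S^4$}, Pacific J. Math. \textbf{145} (1990), 97--116.

\bibitem{sadykov}
R.~Sadykov, \emph{Absolutely exotic fillings of $3$-manifolds}, arXiv:2612.23757.

\bibitem{sunukjian}
N.~Sunukjian, \emph{A note on knot surgery}, J. Knot Theory Ramifications \textbf{24} (2015).

\bibitem{taubes1}
C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

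\bibitem{taubes2}
C.~H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\bibitem{weinstein}
A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991), 241--251.

\bibitem{yasui}
K.~Yasui, \emph{Corks, exotic $4$-manifolds and genus functions}, arXiv:2501.18584.

\end{thebibliography}

\end{document}
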